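\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip,amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
\newcommand{\itau}{\int_0^\tau\!\!\int_\Omega}
\newcommand{\iinf}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\wto}{\rightharpoonup}

\title{Generalized solutions of taxis cascades\\ with large data in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

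\begin{document}
\maketitle

\begin{abstract}
\noindent
The forager--exploiter system
\[
\left\{\begin{aligned}
u_t&=d_1\Delta u-\chi\nabla\cdot(u\nabla w),\\
v_t&=d_2\Delta v-\xi\nabla\cdot(v\nabla u),\\
w_t&=d_0\Delta w-\lambda(u+v)w-\mu w+r
\end{aligned}\right.
\]
describes a population which searches for a nutrient and a second one which follows the first.
In more than one space dimension, global solutions have so far required smallness conditions or changes to the model.
We construct global generalized solutions of the Neumann problem in every dimension, for all values of the parameters and for data of any size.

This is a special case of an existence theorem for taxis cascades of any length, whose sensitivities may grow arbitrarily fast and may be singular where the nutrient vanishes.
Another special case is the Keller--Segel system with logarithmic sensitivity and linear consumption, for which large-data solutions in three and more dimensions were known only under radial symmetry.
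We also prove weak--strong uniqueness.

The main difficulty is to obtain uniform integrability of the consumption term, and with it strong convergence of the nutrient gradient, although the drifts of the other components are not known to be integrable.
We achieve this by an inductive construction of cutoff functions of small parabolic capacity.

\noindent\textbf{Key words:} forager--exploiter model, taxis cascade, singular sensitivity, generalized solution, weak--strong uniqueness

\noindent\textbf{Mathematics Subject Classification (MSC 2020):} 35K51, 35D99, 35A01, 35A02, 92C17, 92D40
\end{abstract}

\section{Introduction}

An animal looking for food does not have to sense the food itself. It may just as well follow others who do, as shearwaters follow kittiwakes in mixed flocks of seabirds.
Tania, Vanderlei, Heath and Edelstein-Keshet \cite{Tania} model such behavior by
\begin{equation}\label{FE}
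\begin{cases}
u_t=d_1\Delta u-\chi\nabla\cdot(u\nabla w),\\
v_t=d_2\Delta v-\xi\nabla\cdot(v\nabla u),\\
w_t=d_0\Delta w-\lambda(u+v)w-\mu w+r(x,t),
\end{cases}
\end{equation}
where $u$ is the density of foragers, $v$ that of exploiters and $w$ that of a nutrient consumed by both.
The characteristic feature of \eqref{FE} is its \emph{taxis cascade}: the signal for the exploiters is a density which is itself subject to taxis.

Without exploiters, and with $\mu=0$ and $r=0$, \eqref{FE} is the chemotaxis-consumption system. It has an energy structure, and global classical solvability has recently been obtained in all dimensions \cite{SWY}.
The second taxis term destroys this structure, and it can give rise to time-periodic patterns \cite{CCJ}.
Classical solutions of \eqref{FE} are global in one space dimension \cite{TW}.
In dimensions $n\ge2$, they are known to be global under smallness conditions on the data or on the taxis coefficients \cite{WW}.
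Even the global \emph{generalized} solutions constructed by Winkler \cite{Win19} require a condition on $r$ and the initial nutrient density which keeps $w$ small.
Other results add superlinear degradation terms to the first two equations, see for instance \cite{Black,Wang,WW}.
To our knowledge, it has remained open whether \eqref{FE} itself has global solutions, in any sense, when $n\ge2$ and the data are large (cf.\ the overview in \cite{CCJ}).

The obstacle is easily located.
If a population is transported by a drift which is bounded in space-time $L^2$, then a logarithmic testing procedure bounds the gradient of the logarithm of its density in $L^2$.
This applies to the foragers and controls $\nabla\ln(u+1)$. The drift of the exploiters, however, is $\nabla u$.
Thus the argument cannot be repeated for $v$, and it is not even clear why the term $vw$ should not concentrate along a sequence of approximate solutions.

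A related gap exists for the system
\begin{equation}\label{KS}
\begin{cases}
u_t=d_1\Delta u-\chi\nabla\cdot\big(\frac uw\nabla w\big),\\
w_t=d_0\Delta w-uw,
\end{cases}
\end{equation}
which goes back to the work of Keller and Segel on bacterial bands \cite{KS}.
Global generalized solutions with large data exist in planar domains \cite{Win16}, and global renormalized solutions exist in higher dimensions under radial symmetry \cite{Win18}.
For $n\ge3$ and without symmetry, the available results either add a superlinear degradation term \cite{LL,FuestStrong} or replace $uw$ by $uf(w)$ with $f'(0)=0$ \cite{FuestSlow}.
The last condition serves to obtain strong convergence of $\nabla\ln w$, and it excludes the linear consumption in \eqref{KS}.

We answer both existence questions by treating a general cascade.
Let $u_0$ denote the nutrient and $u_1,\dots,u_N$ its consumers, each of which may react to all of its predecessors. We consider
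\begin{equation}\label{sys}
\begin{cases}
\partial_tu_0=d_0\Delta u_0-\rho(u)u_0+r&\text{in }\Omega\times(0,\infty),\\[2pt]
\partial_tu_i=d_i\Delta u_i-\nabla\cdot\Big(u_i\displaystyle\sum_{j<i}S_{ij}(u_0,\dots,u_{i-1})\nabla u_j\Big)&\text{in }\Omega\times(0,\infty),\quad 1\le i\le N,\\
\partial_\nu u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u^\ini&\text{in }\Omega
\end{cases}
\end{equation}
for $u=(u_0,\dots,u_N)$, where $\rho(u):=\mu+\sum_{i=1}^N\lambda_iu_i$. We assume that $n,N\in\N$, that $\Omega\subset\R^n$ is a smooth, bounded domain, and that
\begin{equation}\label{par}
d_i>0,\qquad \lambda_i,\mu\ge0,\qquad S_{ij}\in C^\infty\big((0,\infty)\times\R^{i-1}\big),\qquad 0\le r\in L^\infty_\loc(\Ob\times[0,\infty)).
\end{equation}
No sign, growth or boundedness condition is imposed on the $S_{ij}$. The initial data satisfy
\begin{equation}\label{init}
0<u_0^\ini\in L^\infty(\Omega),\qquad \ln u_0^\ini\in L^1(\Omega),\qquad 0\le u_i^\ini\in L^1(\Omega)\quad\text{for }1\le i\le N.
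\end{equation}
System \eqref{FE} corresponds to $N=2$, $S_{10}=\chi$, $S_{20}=0$ and $S_{21}=\xi$, and \eqref{KS} corresponds to $N=1$ and $S_{10}(u_0)=\chi/u_0$.

\begin{thm}\label{th:ex}
Assume \eqref{par} and \eqref{init}. Then \eqref{sys} has a global generalized solution in the sense of Definition~\ref{def:sol} below.
In particular, this is true for the forager--exploiter system \eqref{FE} in every dimension and without any smallness condition.
\end{thm}

For \eqref{KS}, these solutions also comply with the established notion of logarithmic supersolutions with mass control (see \cite{Win16} and \cite[Definition~3.1]{FuestSlow}).

\begin{thm}\label{th:KS}
Let $n\in\N$, $d_0,d_1>0$ and $\chi\in\R$, let $0\le u^\ini\in L^1(\Omega)$, and let $0<w^\ini\in L^\infty(\Omega)$ satisfy $\ln w^\ini\in L^1(\Omega)$.
Then there are $0\le u\in L^\infty((0,\infty);L^1(\Omega))$ and $0<w\in L^\infty(\Omega\times(0,\infty))$ with $\ln(u+1),\ln w\in L^2_\loc([0,\infty);W^{1,2}(\Omega))$ and the following properties.
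The function $w$ is a weak solution of the Neumann problem for the second equation in \eqref{KS} with initial datum $w^\ini$, we have $\io u(\cdot,t)\le\io u^\ini$ for a.e.\ $t>0$, and
\begin{multline*}
-\iinf\ln(u+1)\varphi_t-\io\ln(u^\ini+1)\varphi(\cdot,0)\\
\ge\iinf\Big(d_1\nabla\ln(u+1)-\frac{\chi u}{u+1}\nabla\ln w\Big)\cdot\big(\varphi\nabla\ln(u+1)-\nabla\varphi\big)
\end{multline*}
for all nonnegative $\varphi\in C_c^\infty(\Ob\times[0,\infty))$.
\end{thm}

Our third result shows that, despite the generality of Theorem~\ref{th:ex}, every generalized solution agrees with the classical solution for as long as the latter exists. We write $\beta(s):=\min\{s^2,s\}$ for $s\ge0$.

\begin{thm}\label{th:ws}
Assume \eqref{par} and \eqref{init}, and let $u$ be any global generalized solution of \eqref{sys}.
Let $T>0$, and let $U\in C^{2,1}(\Ob\times[0,T];(0,\infty)\times[0,\infty)^N)$ solve the differential equations and boundary conditions in \eqref{sys}. Then
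\[
\io\beta\big(|u(\cdot,t)-U(\cdot,t)|\big)\le C\io\beta\big(|u^\ini-U(\cdot,0)|\big)\qquad\text{for a.e.\ }t\in(0,T),
\]
where $C$ depends only on $U$, $T$, the coefficients and upper bounds for $u_0^\ini$ and for $u_0$ in $\Omega\times(0,T)$.
In particular, $u=U$ a.e.\ in $\Omega\times(0,T)$ if $u^\ini=U(\cdot,0)$.
\end{thm}

As in other concepts of this kind, the consumers satisfy renormalized inequalities together with an upper bound for their mass.
We do not prove that mass is conserved, and we make no claim about smoothness or uniqueness beyond the life span of a classical solution.

\paragraph{Main ideas.}
Our starting point is the treatment of an alarm-taxis cascade by Fuest and Lankeit \cite{FL}.
They renormalize several components \emph{jointly}, so that the function which truncates one density also truncates its signal.
Since the truncated gradient of the signal converges strongly, the renormalization has to be concave only in the last variable, and a mass inequality compensates for the resulting one-sidedness.
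This builds on \cite{DL,Win15,FuestStrong}.

In \cite{FL}, strong convergence follows from \cite{FuestStrong}, because quadratic damping bounds the right-hand side of the signal's equation in $L^{6/5}$. No such bound is known for \eqref{sys}.
We therefore use joint truncation already at the level of the a~priori estimates.
Going down the cascade, we construct compactly supported functions of $(u_0,\dots,u_i)$ which, along the approximate solutions, are close to $1$ in the norm associated with parabolic capacity.
On the support of one cutoff, the drift of the next component is bounded in $L^2$, and this produces the next cutoff.
Testing the nutrient equation with the last cutoff shows that the consumption term is uniformly integrable.
This step is modeled on the fact that the forcing terms of uniformly bounded solutions of the heat equation give uniformly little weight to sets of small capacity (cf.\ \cite{PPP}).
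For a single consumer, uniform integrability has been obtained by testing with a logarithm of its density \cite{Win15,HLP,FuestSlow}.

Strong convergence of $\nabla u_0$ follows, so that, as in \cite{FL}, no sign condition is needed in this variable.
For the consumers we use a joint convexity condition, in the spirit of \cite{Zhigun,LW}.
The proof of Theorem~\ref{th:ws} follows the idea of truncating a relative entropy \cite{Fischer17,CJ}; see also \cite{HLP} for a prey-taxis system.
As no entropy is available for \eqref{sys}, we build a substitute from the triangular structure.

\paragraph{Plan of the paper.}
Section~\ref{sec:pre} introduces approximate problems and collects elementary estimates.
In Section~\ref{sec:ex} we define generalized solutions, construct the cutoff functions (Lemma~\ref{lm:cut}, the central step) and pass to the limit, which proves Theorem~\ref{th:ex}.
Theorem~\ref{th:KS} is obtained in Section~\ref{sec:KS} by removing the truncation in the nutrient variable after the limit has been taken.
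Section~\ref{sec:ws} contains the proof of Theorem~\ref{th:ws}.

\section{Preliminaries}\label{sec:pre}

From now on, we fix $\Omega$ as well as coefficients and data satisfying \eqref{par} and \eqref{init}.
We set $\Omega_T:=\Omega\times(0,T)$ and $\cO_i:=(0,\infty)\times[0,\infty)^i$, and we write $z_{\le i}:=(z_0,\dots,z_i)$ for $z\in\R^{N+1}$.
Note that compact subsets of $\cO_i$ stay away from $\{z_0=0\}$ but may meet $\{z_j=0\}$ for $j\ge1$.
The diffusion matrix of \eqref{sys} is the lower triangular matrix $A(z)=(A_{ij}(z))_{0\le i,j\le N}$ with
\[
A_{ii}(z):=d_i,\qquad A_{ij}(z):=-z_iS_{ij}(z_{\le i-1})\quad\text{for }j<i,\qquad A_{ij}(z):=0\quad\text{for }j>i.
\]
Its $i$-th row depends only on $z_{\le i}$.

For $\eps\in(0,1)$, let $u^\ini_\eps:=e^{\eps\Delta}u^\ini$, where the Neumann heat semigroup is applied to each component.
These functions are smooth, satisfy the boundary condition and converge to $u^\ini$ in $L^1(\Omega)$ as $\eps\searrow0$.
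Moreover, $0<u_{0\eps}^\ini\le\|u_0^\ini\|_{L^\infty(\Omega)}$ in $\Ob$, and $\io\ln u_{0\eps}^\ini\ge\io\ln u_0^\ini$ by Jensen's inequality.
By mollification we obtain $r_\eps\in C^\infty(\Ob\times[0,\infty))$ with $r_\eps\to r$ a.e.\ and $0\le r_\eps\le\|r\|_{L^\infty(\Omega_{T+1})}$ in $\Omega_T$ for all $T>0$.
Finally, we fix $\sigma\in C^\infty(\R;[0,1])$ with $\sigma=1$ on $(-\infty,1]$ and $\sigma=0$ on $[2,\infty)$, and we consider
\begin{equation}\label{app}
\begin{cases}
\partial_tu_{0\eps}=d_0\Delta u_{0\eps}+f_\eps,&f_\eps:=r_\eps-\rho(u_\eps)u_{0\eps},\\[2pt]
\partial_tu_{i\eps}=\nabla\cdot\big(d_i\nabla u_{i\eps}-u_{i\eps}\sigma(\eps u_{i\eps})b_{i\eps}\big),\qquad&b_{i\eps}:=\sum_{j<i}S_{ij}(u_{\le i-1,\eps})\nabla u_{j\eps},\quad 1\le i\le N,\\[2pt]
\partial_\nu u_\eps=0,\qquad u_\eps(\cdot,0)=u_\eps^\ini.
\end{cases}
\end{equation}
The factor $\sigma$ and the triangular structure make this problem globally solvable.

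\begin{lem}\label{lm:app}
For each $\eps\in(0,1)$, problem \eqref{app} has a solution $u_\eps\in C^{2,1}(\Ob\times[0,\infty);\cO_N)$.
\end{lem}
\begin{proof}
The diffusion matrix in \eqref{app} is smooth on $(0,\infty)\times\R^N$ and triangular with the positive eigenvalues $d_i$. Hence the system is normally parabolic, and the Neumann condition is equivalent to the no-flux condition.
For such systems and $p>\max\{n,2\}$, Amann's theory \cite[Theorems~14.4 and~14.6]{Amann} provides a unique maximal solution on some interval $[0,T_*)$ which is continuous with values in $W^{1,p}(\Omega)$ and classical for $t>0$.

Let $T\le T_*$ be finite. By comparison with constants, $0\le u_{i\eps}\le\max\{\|u_{i\eps}^\ini\|_{L^\infty(\Omega)},2/\eps\}$ for $i\ge1$.
Thus $\rho(u_\eps)$ is bounded, and another comparison shows that $u_{0\eps}$ lies between two positive constants in $\Omega_T$.
Maximal $L^p$ regularity \cite[Section~IV.9]{LSU} gives $u_{0\eps}\in W^{2,1}_p(\Omega_T)$ for all $p<\infty$.
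If $u_{0\eps},\dots,u_{i-1,\eps}$ have this regularity, then $b_{i\eps}$ is bounded and $\nabla\cdot b_{i\eps}\in L^p(\Omega_T)$ for all $p<\infty$.
With $F(s):=s\sigma(\eps s)$, the equation
\[
\partial_tu_{i\eps}=d_i\Delta u_{i\eps}-F'(u_{i\eps})b_{i\eps}\cdot\nabla u_{i\eps}-F(u_{i\eps})\nabla\cdot b_{i\eps}
\]
then shows that $u_{i\eps}$ has it as well.
Consequently, $u_\eps$ and $\nabla u_\eps$ are H\"older continuous in $\Ob\times[0,T]$, and the solution can be continued beyond $T$. Hence $T_*=\infty$.
Applying Schauder theory to one equation after the other yields $C^{2,1}$ regularity up to $t=0$.
\end{proof}

The first $\eps$-independent estimates come from mass conservation and from a logarithmic testing procedure in the nutrient equation.

\begin{lem}\label{lm:basic}
Let $T>0$ and $M:=\|u_0^\ini\|_{L^\infty(\Omega)}+T\|r\|_{L^\infty(\Omega_{T+1})}$. For all $\eps\in(0,1)$ and $t\in[0,T]$,
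\begin{equation}\label{mass}
0<u_{0\eps}(\cdot,t)\le M\qquad\text{and}\qquad\io u_{i\eps}(\cdot,t)=m_i:=\io u_i^\ini\quad\text{for }1\le i\le N.
\end{equation}
The nonnegative function $\ell_\eps:=\ln(M/u_{0\eps})$ solves
\begin{equation}\label{ell}
\partial_t\ell_\eps=d_0\Delta\ell_\eps-d_0|\nabla\ell_\eps|^2+\rho(u_\eps)-\frac{r_\eps}{u_{0\eps}},
\end{equation}
and there is $C>0$ such that
\begin{equation}\label{basic}
\sup_{t\in[0,T]}\io\ell_\eps(\cdot,t)+\iT\Big(|\nabla\ell_\eps|^2+|\nabla u_{0\eps}|^2+\rho(u_\eps)+\frac{r_\eps}{u_{0\eps}}\Big)\le C\qquad\text{for all }\eps\in(0,1).
\end{equation}
\end{lem}
\begin{proof}
The comparison principle and an integration in \eqref{app} give \eqref{mass}, and \eqref{ell} is a direct computation.
Since $\io\rho(u_\eps)=\mu|\Omega|+\sum_i\lambda_im_i$ and $\io\ell_\eps(\cdot,0)\le\io\ln(M/u_0^\ini)$, we obtain \eqref{basic} by integrating \eqref{ell} and using $|\nabla u_{0\eps}|\le M|\nabla\ell_\eps|$.
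\end{proof}

Our truncations are built from the convex function $\theta(s):=(1-s)_+^4$, $s\in\R$. It belongs to $C^3(\R)$ and satisfies $0\le\theta\le1$, $-4\le\theta'\le0$ and $0\le\theta''\le12$ on $[0,\infty)$.

\begin{lem}\label{lm:q}
For $L\ge1$, let $q_L(s):=\theta(\ln(1+s)/L)$, $s\ge0$. Then $q_L$ has compact support, $0\le q_L\le1$, and
\begin{equation}\label{q}
1-q_L(s)\le\frac{4s}L,\qquad(1+s)|q_L'(s)|\le\frac4L,\qquad0\le(1+s)^2q_L''(s)\le\frac{16}L,\qquad q_L'(s)^2\le4q_L''(s)
\end{equation}
for all $s\ge0$. Moreover, $q_L(s)>0$ and $q_L''(s)>0$ whenever $\ln(1+s)<L$.
\end{lem}
\begin{proof}
With $\theta'$ and $\theta''$ evaluated at $\ln(1+s)/L$, we have
\begin{equation}\label{qder}
(1+s)q_L'(s)=-\frac{|\theta'|}L\qquad\text{and}\qquad(1+s)^2q_L''(s)=\frac{\theta''}{L^2}+\frac{|\theta'|}L.
\end{equation}
All claims follow from this and the bounds for $\theta'$ and $\theta''$.
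\end{proof}

\section{Global generalized solutions for the taxis cascade}\label{sec:ex}
\subsection{Solution concept}

We first specify the functions by which solutions are renormalized. They may depend on $x$ and $t$, which will be needed for Theorem~\ref{th:ws}.

\begin{definition}\label{def:adm}
Let $T>0$. We call $\Phi(x,t,z)=\sum_{l=0}^N\Phi_l(x,t,z_{\le l})$ \emph{admissible} if
\begin{itemize}
\item $\Phi_l$ and $D_z\Phi_l$ are of class $C^1$ on $\Ob\times[0,T]\times[0,\infty)^{l+1}$ for $0\le l\le N$,
\item for each $l\ge1$ there is a compact set $K_l\subset\cO_l$ such that $\Phi_l(x,t,z_{\le l})=0$ whenever $z_{\le l}\notin K_l$, and
\item for all $(x,t,z)\in\Ob\times[0,T]\times\cO_N$, the quadratic form
\[
Q_\Phi(x,t,z)[X]:=\sum_{i,j,k=0}^N\Phi_{z_iz_k}(x,t,z)A_{ij}(z)\,X_j\cdot X_k,\qquad X=(X_0,\dots,X_N)\in(\R^n)^{N+1},
\]
is nonnegative on the subspace $\{X_0=0\}$.
\end{itemize}
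\end{definition}

\begin{definition}\label{def:sol}
A measurable function $u\colon\Omega\times(0,\infty)\to\cO_N$ is a \emph{global generalized solution} of \eqref{sys} if the following holds for each $T>0$.
\begin{itemize}
\item[(i)] We have $u_0\in L^\infty(\Omega_T)\cap L^2((0,T);W^{1,2}(\Omega))$ and $f:=r-\rho(u)u_0\in L^1(\Omega_T)$.
There are measurable vector fields $\nabla u_1,\dots,\nabla u_N$ such that, for $1\le i\le N$ and all compact $K\subset\cO_i$,
\[
\one_{\{u_{\le i}\in K\}}\nabla u_i\in L^2(\Omega_T),
\]
and such that for each $\psi\in C^1(\Ob\times[0,T]\times\cO_i)$ vanishing for $z_{\le i}\notin K$, the function $\psi(\cdot,\cdot,u_{\le i})$ has the weak spatial gradient $\nabla_x\psi+\sum_{j\le i}\psi_{z_j}\nabla u_j$.
\item[(ii)] There is a null set $\mathcal N\subset(0,T)$ such that, for all $\tau\in(0,T)\setminus\mathcal N$ and all admissible $\Phi$,
\begin{multline}\label{ren}
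\io\Phi(\cdot,\tau,u(\cdot,\tau))-\io\Phi(\cdot,0,u^\ini)\\
\le\itau\Big(\Phi_t-Q_\Phi[\nabla u]-\sum_{i,j=0}^NA_{ij}(u)\nabla u_j\cdot\nabla_x\Phi_{z_i}+\Phi_{z_0}f\Big),
\end{multline}
where $Q_\Phi$ and the partial derivatives of $\Phi$ are evaluated at $(x,t,u(x,t))$.
\item[(iii)] We have $\io u_i(\cdot,\tau)\le\io u_i^\ini$ for all $\tau\in(0,T)\setminus\mathcal N$ and $1\le i\le N$.
\end{itemize}
\end{definition}

\begin{rem}\label{rem:sol}
(a) The chain rule in (i) determines the fields $\nabla u_i$ almost everywhere.
Since $A$ is lower triangular, the contribution of $\Phi_l$ to \eqref{ren} involves only $u_0,\dots,u_l$ and their gradients. Hence all integrals are finite.

(b) The functions $\Phi=\pm\varphi(x,t)z_0$ are admissible. Therefore $u_0$ is a weak solution of its equation in the usual sense.

(c) For $\Phi=-\varphi(x,t)\phi(z_0,z_1)$ with $\varphi\ge0$, the sign condition follows from $\phi_{z_1z_1}\le0$, and \eqref{ren} becomes a $\phi$-supersolution property of the type used in \cite[Definition~4.1]{FL}.

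(d) Smooth generalized solutions are classical solutions, see Lemma~\ref{lm:cons}.
\end{rem}

\subsection{Cutoff functions and a priori estimates}\label{sec:cut}

In this subsection we fix $T>0$, take $M$ from Lemma~\ref{lm:basic} and set $\cO_i^M:=(0,M]\times[0,\infty)^i$. We write $\|\cdot\|_p$ for the norm in $L^p(\Omega_T)$.
The following notion expresses that the set on which $u_{\le i,\eps}$ leaves a certain compact set is small, uniformly in $\eps$, in a sense adapted to the heat operator.

\begin{definition}\label{def:cut}
Let $\eta>0$ and $0\le i\le N$. A compactly supported function $\Theta\in C^2(\cO_i^M;[0,1])$ is an \emph{$\eta$-cutoff of level $i$} if, for each $\eps\in(0,1)$, the function $p_\eps:=\Theta(u_{\le i,\eps})$ satisfies
\[
\partial_tp_\eps=\nabla\cdot G_\eps+g_\eps\quad\text{in }\Omega_T,\qquad G_\eps\cdot\nu=0\quad\text{on }\partial\Omega\times(0,T)
\]
with some $G_\eps\in C^{1,0}(\Ob\times[0,T];\R^n)$ and $g_\eps\in C^0(\Ob\times[0,T])$ such that
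\begin{equation}\label{cut}
\|\nabla p_\eps\|_2^2+\|G_\eps\|_2^2+\|g_\eps\|_1+\io\big(1-p_\eps(\cdot,0)\big)\le\eta.
\end{equation}
\end{definition}

Integrating the equation for $p_\eps$ shows that every $\eta$-cutoff satisfies
\begin{equation}\label{cutmass}
\io\big(1-p_\eps(\cdot,t)\big)\le\eta\qquad\text{for all }t\in[0,T]\text{ and }\eps\in(0,1).
\end{equation}

We construct cutoffs and truncated gradient estimates simultaneously, as each of them is needed to obtain the other on the next level.
The order of the choices matters: the bound for the drift deteriorates as $\eta\searrow0$, but it enters only with a factor $1/L$, and $L$ is chosen last.

\begin{lem}\label{lm:cut}
Let $0\le i\le N$, and let $K\subset\cO_i^M$ be compact. Then
\begin{itemize}
\item[(a)] $\displaystyle\sup_{\eps\in(0,1)}\iT\one_{\{u_{\le i,\eps}\in K\}}|\nabla u_{i\eps}|^2<\infty$, and
\item[(b)] for each $\eta>0$ there is an $\eta$-cutoff of level $i$ which is positive on $K$.
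\end{itemize}
\end{lem}
\begin{proof}
We argue by induction on $i$.

\emph{Step 1: The case $i=0$.}
Part (a) is contained in \eqref{basic}. For (b), let $L\ge1$ and $\Theta(z_0):=\theta(\ln(M/z_0)/L)$.
By \eqref{ell}, the function $p_\eps=\theta(\ell_\eps/L)$ satisfies $\partial_tp_\eps=\nabla\cdot G_\eps+g_\eps$ with
\[
G_\eps=d_0\nabla p_\eps=\frac{d_0\theta'}L\nabla\ell_\eps,\qquad
g_\eps=-\frac{d_0\theta''}{L^2}|\nabla\ell_\eps|^2+\frac{\theta'}L\Big(\rho(u_\eps)-\frac{r_\eps}{u_{0\eps}}-d_0|\nabla\ell_\eps|^2\Big).
\]
As also $1-p_\eps\le4\ell_\eps/L$, \eqref{basic} bounds the left-hand side of \eqref{cut} by $C/L$, with $C$ independent of $\eps$ and $L$. It remains to take $L$ large.

\emph{Step 2: The equation for the next cutoff.}
Let $i\ge1$, assume the lemma for all lower levels, and let $\eta>0$.
We choose an $\eta$-cutoff $\Theta$ of level $i-1$ which is positive on the projection of $K$ to $\cO_{i-1}^M$, and we let $p$, $G$ and $g$ be as in Definition~\ref{def:cut}, omitting the index $\eps$.
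We abbreviate
\[
v:=u_{i\eps},\qquad d:=d_i,\qquad b:=\sigma(\eps v)b_{i\eps},\qquad J:=d\nabla v-vb,
\]
so that $v_t=\nabla\cdot J$ in $\Omega_T$ and $J\cdot\nu=0$ on the boundary.
The functions $S_{ij}$ are bounded on the support of $\Theta$. Hence (a) for the levels $0,\dots,i-1$ gives
\[
B:=\sup_{\eps\in(0,1)}\|pb\|_2^2<\infty.
\]
For $L\ge1$, we write $q$, $q'$ and $q''$ for $q_L(v)$, $q_L'(v)$ and $q_L''(v)$, and we set $\hat p:=p^2q$. Then
\begin{equation}\label{phat}
\partial_t\hat p=p^2q'\,\nabla\cdot J+2pq\,(\nabla\cdot G+g)=\nabla\cdot\hat G-d\,p^2q''|\nabla v|^2+E,
\end{equation}
where $\hat G:=p^2q'J+2pqG$ has vanishing normal component and
\[
E:=p^2q''v\,\nabla v\cdot b-2pq'\,\nabla p\cdot J-2pq'\,\nabla v\cdot G-2q\,\nabla p\cdot G+2pqg.
\]

\emph{Step 3: The dissipation is small.}
Let $D:=\iT p^2q''|\nabla v|^2$, which is finite for each $\eps$. From \eqref{q} we infer
\begin{equation}\label{three}
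\|pq'\nabla v\|_2^2\le4D,\qquad\|pq'vb\|_2^2\le\frac{16B}L,\qquad\|p^2q''v\,\nabla v\cdot b\|_1\le4\sqrt{\frac{DB}L}.
\end{equation}
Below, $c_1,c_2,c_3$ denote constants which depend only on $d$. By \eqref{three}, \eqref{cut} and Young's inequality,
\begin{equation}\label{E}
\|E\|_1\le4\sqrt{\frac{DB}L}+2\sqrt\eta\Big(2d\sqrt D+4\sqrt{\frac BL}\Big)+4\sqrt{\eta D}+3\eta\le\frac d2D+c_1\Big(\eta+\frac BL\Big).
\end{equation}
Since $1-\hat p\le2(1-p)+(1-q)$, we obtain from \eqref{cutmass}, \eqref{q} and \eqref{mass} that
\begin{equation}\label{phatmass}
\io\big(1-\hat p(\cdot,t)\big)\le2\eta+\frac{4m_i}L\qquad\text{for all }t\in[0,T].
\end{equation}
Integrating \eqref{phat} over $\Omega_T$ and using $\hat p(\cdot,0)\le1$, we find
\[
dD\le\|E\|_1+\io\big(1-\hat p(\cdot,T)\big)\le\frac d2D+c_1\Big(\eta+\frac BL\Big)+2\eta+\frac{4m_i}L.
\]
We now fix $L\ge1$ such that $B+m_i\le\eta L$ and $\ln(1+z_i)<L$ for all $z\in K$. Then
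\begin{equation}\label{D}
D\le c_2\eta\qquad\text{for all }\eps\in(0,1).
\end{equation}

\emph{Step 4: Conclusion.}
The function $\Theta(z_{\le i-1})^2q_L''(z_i)$ has a positive minimum on $K$, so that \eqref{D} implies (a).
Next, $\hat\Theta(z_{\le i}):=\Theta(z_{\le i-1})^2q_L(z_i)$ has compact support and is positive on $K$, and $\hat p=\hat\Theta(u_{\le i,\eps})$.
We have $\nabla\hat p=2pq\nabla p+p^2q'\nabla v$ and, by \eqref{phat}, $\partial_t\hat p=\nabla\cdot\hat G+\hat g$ with $\|\hat g\|_1\le dD+\|E\|_1$.
Thus \eqref{cut} and \eqref{three}--\eqref{D} yield
\[
\|\nabla\hat p\|_2^2+\|\hat G\|_2^2+\|\hat g\|_1+\io\big(1-\hat p(\cdot,0)\big)\le c_3\eta.
\]
Hence $\hat\Theta$ is a $c_3\eta$-cutoff of level $i$. Since $c_3$ does not depend on $\eta$, this proves (b).
\end{proof}

Because the nutrient density is bounded, only little of it can be consumed where a cutoff of the last level differs from $1$.

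\begin{lem}\label{lm:ui}
The family $(\rho(u_\eps)u_{0\eps})_{\eps\in(0,1)}$ is uniformly integrable over $\Omega_T$.
\end{lem}
\begin{proof}
For $\eta\in(0,1)$, let $\Theta$ be an $\eta$-cutoff of level $N$, with $p_\eps$, $G_\eps$ and $g_\eps$ as in Definition~\ref{def:cut}. Then
\[
\frac{d}{dt}\io u_{0\eps}(1-p_\eps)+\io\rho(u_\eps)u_{0\eps}(1-p_\eps)=\io\nabla u_{0\eps}\cdot(d_0\nabla p_\eps+G_\eps)+\io r_\eps(1-p_\eps)-\io u_{0\eps}g_\eps.
\]
We integrate in time and use \eqref{mass}, \eqref{basic}, \eqref{cut} and \eqref{cutmass} to obtain
\[
\iT\rho(u_\eps)u_{0\eps}(1-p_\eps)\le2M\eta+(d_0+1)\|\nabla u_{0\eps}\|_2\sqrt\eta+T\|r_\eps\|_\infty\,\eta\le C\sqrt\eta,
\]
where $C$ is independent of $\eps$ and $\eta$.
On the other hand, $\rho(u_\eps)u_{0\eps}p_\eps\le C_\eta:=\max_z\rho(z)z_0\Theta(z)<\infty$.
Therefore the integral of $\rho(u_\eps)u_{0\eps}$ over a measurable set $F\subset\Omega_T$ is at most $C\sqrt\eta+C_\eta|F|$, which proves the claim.
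\end{proof}

\subsection{Passing to the limit $\eps\searrow0$}

For $0\le i\le N$ and $m\in\N$, let $K_{i,m}:=[\frac1m,m]\times[0,m]^i$. We fix $\kappa_{i,m}\in C_c^\infty(\cO_i;[0,1])$ which equals $1$ on $K_{i,m}$ and vanishes outside $K_{i,m+1}$.
We shall repeatedly use that if $c_\eps\to c$ a.e.\ with a uniform bound and $X_\eps\wto X$ in $L^2$, then $c_\eps X_\eps\wto cX$ in $L^2$.
Compactness is obtained from truncations of the whole vector $u_\eps$, as in \cite{Fischer15}.

\begin{lem}\label{lm:limit}
There are a measurable function $u\colon\Omega\times(0,\infty)\to\cO_N$ and a null sequence $(\eps_k)_{k\in\N}\subset(0,1)$ such that $u$ satisfies part (i) of Definition~\ref{def:sol} and, for all $T>0$, $1\le i\le N$ and $m\in\N$,
\begin{align}
u_\eps&\to u&&\text{a.e.\ in }\Omega\times(0,\infty),\label{c1}\\
f_\eps&\to f&&\text{in }L^1(\Omega_T),\label{c2}\\
\nabla u_{0\eps}&\to\nabla u_0&&\text{in }L^2(\Omega_T),\label{c3}\\
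\kappa_{i,m}(u_{\le i,\eps})\nabla u_{i\eps}&\wto\kappa_{i,m}(u_{\le i})\nabla u_i&&\text{in }L^2(\Omega_T)\label{c4}
\end{align}
as $\eps=\eps_k\searrow0$.
\end{lem}
\begin{proof}
Let $T>0$ and $\psi\in C_c^\infty(\cO_N)$. By Lemma~\ref{lm:cut}(a), $\psi(u_\eps)$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$.
If $J_{i\eps}$ denotes the flux in the $i$-th equation of \eqref{app}, with $J_{0\eps}=d_0\nabla u_{0\eps}$, then
\[
\partial_t\psi(u_\eps)=\nabla\cdot\sum_i\psi_{z_i}(u_\eps)J_{i\eps}-\sum_{i,j}\psi_{z_iz_j}(u_\eps)\nabla u_{j\eps}\cdot J_{i\eps}+\psi_{z_0}(u_\eps)f_\eps.
\]
Again by Lemma~\ref{lm:cut}(a), this is bounded in $L^1((0,T);(W^{1,n+2}(\Omega))^*)$.
The Aubin--Lions lemma \cite[Corollary~4]{Simon} shows that $(\psi(u_\eps))_\eps$ is relatively compact in $L^2(\Omega_T)$.
By a diagonal argument, there is a null sequence along which $\kappa_{N,m}(u_\eps)$ and $\kappa_{N,m}(u_\eps)u_\eps$ converge a.e.\ in $\Omega\times(0,\infty)$ for every $m$.

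By Lemma~\ref{lm:basic} and Fatou's lemma, the lower limit of $\ell_\eps+\sum_{i\ge1}u_{i\eps}$ along this sequence is finite a.e.\ in $\Omega_T$.
Hence, for a.e.\ $(x,t)$, there is $m$ such that $u_\eps(x,t)\in K_{N,m}$ for infinitely many members of the sequence.
For this $m$, the limit of $\kappa_{N,m}(u_\eps(x,t))$ must be $1$, so that $u_\eps(x,t)$ converges to a point of $K_{N,m+1}$. This defines $u$ and proves \eqref{c1}.

Now \eqref{c2} follows from Lemma~\ref{lm:ui} and Vitali's theorem.
Testing the equation for $u_{0\eps}-u_{0\eps'}$ with this difference gives
\[
d_0\|\nabla u_{0\eps}-\nabla u_{0\eps'}\|_{L^2(\Omega_T)}^2\le\frac12\|u_{0\eps}^\ini-u_{0\eps'}^\ini\|_{L^2(\Omega)}^2+M\|f_\eps-f_{\eps'}\|_{L^1(\Omega_T)},
\]
and thus \eqref{c3}.

By Lemma~\ref{lm:cut}(a), we may pass to a further subsequence along which the left-hand side of \eqref{c4} converges weakly to some $X_{i,m}$ for all $i$, $m$ and $T$.
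Since $\kappa_{i,m}\kappa_{i,m+1}=\kappa_{i,m}$, we have $X_{i,m}=\kappa_{i,m}(u_{\le i})X_{i,m+1}$.
Hence the definition $\nabla u_i:=X_{i,m}$ on $\{u_{\le i}\in K_{i,m}\}$ is consistent and gives $X_{i,m}=\kappa_{i,m}(u_{\le i})\nabla u_i$.
This proves \eqref{c4} and the integrability of $\nabla u_i$ required in (i).
Finally, the chain rule in (i) holds for $u_\eps$, and it is inherited by $u$ thanks to \eqref{c1}, \eqref{c3} and \eqref{c4}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ex}}

It remains to pass to the limit in \eqref{ren}. The quadratic terms involving $\nabla u_0$ are covered by \eqref{c3}, and the others have a favorable sign when taken together.

\begin{lem}\label{lm:issol}
The function $u$ from Lemma~\ref{lm:limit} is a global generalized solution of \eqref{sys}.
\end{lem}
\begin{proof}
Let $T>0$. By \eqref{c1}, there is a null set $\mathcal N$ such that $u_{\eps_k}(\cdot,\tau)\to u(\cdot,\tau)$ a.e.\ in $\Omega$ for all $\tau\in(0,T)\setminus\mathcal N$.
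For such $\tau$, part (iii) of Definition~\ref{def:sol} follows from \eqref{mass} and Fatou's lemma.

Let $\Phi$ be admissible, and choose $m$ such that $K_l\subset K_{l,m}$ for all $l\ge1$.
For $i\ge1$, the function $\Phi_{z_i}$ and its derivatives vanish unless $z_{\le i}\in K_{i,m}$, and in that case $\sigma(\eps z_i)=1$ if $\eps<\frac1m$.
Testing the $i$-th equation in \eqref{app} with $\Phi_{z_i}(\cdot,\cdot,u_\eps)$ and summing over $i$ therefore shows that, for $\eps<\frac1m$, \eqref{ren} holds with equality for $u_\eps$, $u_\eps^\ini$ and $f_\eps$.
For the same reason, $\nabla u_\eps$ may be replaced in this identity by $X_\eps$, where
\[
X_{0\eps}:=\nabla u_{0\eps}\qquad\text{and}\qquad X_{j\eps}:=\kappa_{j,m}(u_{\le j,\eps})\nabla u_{j\eps}\quad\text{for }j\ge1.
\]
Likewise, $\nabla u$ may be replaced in \eqref{ren} by the weak limit $X$ of $X_\eps$ given by \eqref{c3} and \eqref{c4}.

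The functions $\Phi$, $\Phi_t$, $\Phi_{z_0}$, $A_{ij}\nabla_x\Phi_{z_i}$ and $A_{ij}\Phi_{z_iz_k}$ are continuous and bounded on $\Ob\times[0,T]\times\cO_N^M$.
Thus, by Lemma~\ref{lm:limit} and dominated convergence, all terms except the one containing $Q_\Phi$ converge to their counterparts in \eqref{ren}.

Let $Q_\eps:=Q_\Phi(\cdot,\cdot,u_\eps)$, and let $Q_\eps[\cdot,\cdot]$ be the associated symmetric bilinear form. We write
\[
Q_\eps[X_\eps]=Q_\eps[X_\eps-X]+2Q_\eps[X_\eps-X,X]+Q_\eps[X].
\]
The integral of the second summand over $\Omega_\tau$ tends to $0$, and that of the third tends to the integral of $Q_\Phi(\cdot,\cdot,u)[X]$.
Since $Q_\eps$ has bounded coefficients and is nonnegative on the subspace where the zeroth component vanishes, we have
\[
Q_\eps[X_\eps-X]\ge-C\,|\nabla u_{0\eps}-\nabla u_0|\,|X_\eps-X|.
\]
The right-hand side tends to $0$ in $L^1(\Omega_T)$ by \eqref{c3} and \eqref{c4}. Consequently,
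\[
\liminf_{k\to\infty}\itau Q_{\eps_k}[X_{\eps_k}]\ge\itau Q_\Phi(\cdot,\cdot,u)[X],
\]
and \eqref{ren} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Lemma~\ref{lm:issol} provides the desired solution.
\end{proof}

\section{Logarithmic supersolutions for the first consumer}\label{sec:KS}

We do not know whether $\nabla\ln u_{0\eps}$ converges strongly. For Theorem~\ref{th:KS} this is not needed: the truncation near $z_0=0$ has allowed us to take the limit $\eps\searrow0$, and it can be removed afterwards.
The following lemma applies both to \eqref{KS} and to the foragers in \eqref{FE}.

\begin{lem}\label{lm:log}
Suppose that $s\mapsto sS_{10}(s)$ is bounded on $(0,1)$. Let $u$ be as in Lemma~\ref{lm:limit}, and set $V:=\ln(u_1+1)$ and $b:=S_{10}(u_0)\nabla u_0$.
Then $V$ and $\ln u_0$ belong to $L^2_\loc([0,\infty);W^{1,2}(\Omega))$, and for all nonnegative $\varphi\in C_c^\infty(\Ob\times[0,\infty))$,
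\begin{equation}\label{log}
-\iinf V\varphi_t-\io\ln(u_1^\ini+1)\varphi(\cdot,0)\ge\iinf\Big(d_1\nabla V-\frac{u_1}{u_1+1}b\Big)\cdot(\varphi\nabla V-\nabla\varphi).
\end{equation}
\end{lem}
\begin{proof}
Let $T>0$. By Lemma~\ref{lm:basic} and the Poincar\'e inequality, $\ln u_{0\eps}$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$, and $|b_{1\eps}|\le C|\nabla\ln u_{0\eps}|$.
For $V_\eps:=\ln(u_{1\eps}+1)$, Young's inequality gives
\[
\frac d{dt}\io V_\eps\ge\frac{d_1}2\io|\nabla V_\eps|^2-\frac1{2d_1}\io|b_{1\eps}|^2.
\]
As $0\le\io V_\eps\le m_1$, the family $(V_\eps)_\eps$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$, too.
Together with \eqref{c1}, \eqref{c3} and \eqref{c4}, this yields the claimed regularity as well as $\nabla u_0=u_0\nabla\ln u_0$ and $\nabla u_1=(u_1+1)\nabla V$.
In particular, $b\in L^2(\Omega_T)$. Moreover, $\rho(u)$ and $r/u_0$ belong to $L^1(\Omega_T)$ by \eqref{basic} and Fatou's lemma.

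Given $\varphi$, we choose $T$ and $\tau\in(0,T)\setminus\mathcal N$ such that $\varphi=0$ for $t\ge\tau$.
For $\Lambda\ge1$, let $0\le\pi_\Lambda\in C_c^2((0,\infty))$ satisfy $\pi_\Lambda(s)=\theta(\ln(M/s)/\Lambda)$ for $s\in(0,M]$.
Then $0\le\pi_\Lambda\le1$ and $s|\pi_\Lambda'(s)|+s^2|\pi_\Lambda''(s)|\le20/\Lambda$ on $(0,M]$, and $\pi_\Lambda\to1$ there as $\Lambda\to\infty$.
Since $q_L''\ge0$, the function $\Phi:=\varphi\,\pi_\Lambda(z_0)q_L(z_1)$ is admissible for all $L\ge1$.
By \eqref{q}, all terms in the integrand of \eqref{ren} which contain a derivative of $\pi_\Lambda$ are bounded in modulus by
\[
\frac C\Lambda\Big(1+|\nabla\ln u_0|^2+|\nabla V|^2+\rho(u)+\frac r{u_0}\Big),
\]
and the remaining ones are dominated by an integrable function which does not depend on $\Lambda$.
Letting $\Lambda\to\infty$, we hence obtain \eqref{ren} for $\Phi=\varphi\,q_L(z_1)$.
In terms of $g_L:=\frac L4(1-q_L)$, this reads
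\[
-\iinf g_L(u_1)\varphi_t-\io g_L(u_1^\ini)\varphi(\cdot,0)\ge-\iinf(d_1\nabla u_1-u_1b)\cdot\big(g_L''(u_1)\varphi\nabla u_1+g_L'(u_1)\nabla\varphi\big).
\]
We have $0\le g_L(s)\le\ln(1+s)$ and $g_L(s)\to\ln(1+s)$ as $L\to\infty$. By \eqref{qder}, both $(1+s)g_L'(s)$ and $-(1+s)^2g_L''(s)$ lie in $[0,4]$ and tend to $1$.
Dominated convergence thus yields \eqref{log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:KS}]
We apply Lemma~\ref{lm:issol}, Remark~\ref{rem:sol}(b) and Lemma~\ref{lm:log} with $N=1$, $\lambda_1=1$, $\mu=0$, $r=0$ and $S_{10}(s)=\chi/s$, and we rename $(u_0,u_1)$ as $(w,u)$.
The bound $M$ in \eqref{mass} does not depend on $T$ in this case.
\end{proof}

\section{Weak--strong uniqueness}\label{sec:ws}

We compare a generalized solution $u$ with a smooth function $U$ by means of a function $H$ of their difference.
To make use of Definition~\ref{def:sol}, we need $H$ to be the sum of an admissible part and a part which is affine in the consumer densities, with positive coefficients.

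Let $\delta\in(0,1]$ and $R\ge2$, and set $\mathcal B:=[2\delta,R]\times[-R,R]^N$.
We fix $\zeta\in C_c^\infty((-1,1);[0,1])$ with $\zeta=1$ on $[-\frac12,\frac12]$ and put $\vartheta(s):=\theta(s/4)$.
Then $\vartheta(0)=1$ and $\vartheta'(0)=-1$. On $[-R,\infty)$, the functions $\vartheta$, $\vartheta'$ and $\vartheta''$ are bounded and $(\vartheta')^2\le C\vartheta''$.
For $e\in\R^{N+1}$ and $1\le i\le N$, we define
\[
Y_i(e):=\prod_{j<i}\zeta\Big(\frac{2^ie_j}\delta\Big),\qquad h_i(e):=e_i-1+Y_i(e)^2\vartheta(e_i),\qquad\omega_i(e):=Y_i(e)^2\vartheta''(e_i),
\]
as well as $h_0(e):=e_0^2$ and $\omega_0(e):=1$. For $X\in(\R^n)^{N+1}$, we write $|X|_e^2:=\sum_{i=0}^N\omega_i(e)|X_i|^2$.
The supports of the $Y_i$ are nested in such a way that the errors caused by $h_i$ can be absorbed by $h_0,\dots,h_{i-1}$.

\begin{lem}\label{lm:H}
There are $\gamma_0,\dots,\gamma_N>0$ and $C>0$ such that $H:=\sum_{i=0}^N\gamma_ih_i$ has the following properties.
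For all $z\in\cO_N$, $y\in\mathcal B$ and $X,X'\in(\R^n)^{N+1}$, and with $e:=z-y$,
\begin{gather}
H(e)\ge\beta(|e|),\label{H1}\\
\sum_{a,j,k}\partial_{ak}H(e)A_{aj}(z)X_j\cdot X_k\ge|X|_e^2,\label{H2}
\end{gather}
and, if additionally $y\in\cO_N$,
\begin{equation}\label{H3}
\Big|\sum_{a,j,k}\partial_{ak}H(e)\big(A_{aj}(z)-A_{aj}(y)\big)X_j'\cdot X_k\Big|\le C\min\{|e|,1\}\,|X|_e\,|X'|.
\end{equation}
\end{lem}
\begin{proof}
All constants in this proof depend only on $\delta$, $R$, $\zeta$ and $A$. Note that $e_j\ge-R$ for all $j$.

Let $i\ge1$. Both $D^2h_i$ and $\omega_i$ vanish outside
\[
\mathcal E_i:=\{e:\ |e_j|\le2^{-i}\delta\text{ for all }j<i,\ e_i\le4\}.
\]
Suppose that $e\in\mathcal E_i$. Then $z_{\le i}$ belongs to the compact convex set $[\delta,R+4]\times[0,R+4]^i\subset\cO_i$, on which the rows $0,\dots,i$ of $A$ are bounded and Lipschitz continuous.
For $1\le j<i$ we have $Y_j(e)=1$ and $|e_j|\le1$, so that $\omega_j(e)\ge\vartheta''(1)>0$.
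Moreover, $h_i$ depends only on $e_{\le i}$, and
\begin{equation}\label{hess}
\partial_{ii}h_i=\omega_i\le C\sqrt{\omega_i},\qquad|\partial_{ij}h_i|\le C\sqrt{\omega_i},\qquad|\partial_{jl}h_i|\le C\qquad\text{for }j,l<i.
\end{equation}
As $A$ is lower triangular, the coefficient of $|X_i|^2$ in the form $\sum_{a,j,k}\partial_{ak}h_i(e)A_{aj}(z)X_j\cdot X_k$ equals $d_i\omega_i$.
By \eqref{hess}, the coefficients of $X_i\cdot X_j$, $j<i$, are bounded by $C\sqrt{\omega_i}$, and all others are bounded by $C$. Young's inequality gives
\begin{equation}\label{tri1}
\sum_{a,j,k}\partial_{ak}h_i(e)A_{aj}(z)X_j\cdot X_k\ge\frac{d_i}2\omega_i|X_i|^2-C\sum_{j<i}\omega_j|X_j|^2.
\end{equation}
This is trivially true for $e\notin\mathcal E_i$, and also for $i=0$.

Next, we claim that, for some $c>0$,
\begin{equation}\label{tri2}
h_i(e)\ge c\,\beta(|e_i|)-C\sum_{j<i}\beta(|e_j|).
\end{equation}
For $i=0$ this is clear. If $i\ge1$ and $Y_i(e)=1$, it holds because $s\mapsto s-1+\vartheta(s)$ is convex and has a nondegenerate minimum with value $0$ at $s=0$.
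If $Y_i(e)<1$, then $|e_j|>2^{-i-1}\delta$ for some $j<i$, and \eqref{tri2} follows from $h_i(e)\ge e_i-1\ge\beta(|e_i|)-2R-1$.

We now choose $\gamma_N,\gamma_{N-1},\dots,\gamma_0$, in this order, sufficiently large.
Then \eqref{tri1} yields \eqref{H2}, and \eqref{tri2} yields \eqref{H1}, since $\beta(|e|)\le(N+1)\sum_i\beta(|e_i|)$.

Finally, $h_0$ does not contribute to the left-hand side of \eqref{H3}, as the zeroth row of $A$ is constant.
For $i\ge1$ and $e\in\mathcal E_i$, \eqref{hess} shows $\sum_k|\partial_{ak}h_i(e)||X_k|\le C|X|_e$, while $|A_{aj}(z)-A_{aj}(y)|\le C\min\{|e|,1\}$ for $a\le i$. This proves \eqref{H3}.
\end{proof}

The renormalized inequality and the mass inequalities now combine to an estimate for $H(u-U)$.

\begin{lem}\label{lm:rel}
Let $u$ be a global generalized solution of \eqref{sys}, let $T>0$ and $U\in C^1(\Ob\times[0,T];\mathcal B)$, and set $e:=u-U$ and $e^\ini:=u^\ini-U(\cdot,0)$.
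Then $\partial_iH(e)$ belongs to $L^2((0,T);W^{1,2}(\Omega))$ with $\nabla[\partial_iH(e)]=\sum_k\partial_{ik}H(e)\nabla e_k$, and for all $\tau\in(0,T)\setminus\mathcal N$,
\begin{multline}\label{rel}
\io H(e(\cdot,\tau))-\io H(e^\ini)\\
\le-\itau\sum_{i=0}^N\Big(\partial_iH(e)\,\partial_tU_i+\nabla[\partial_iH(e)]\cdot\sum_{j}A_{ij}(u)\nabla u_j\Big)+\itau\partial_0H(e)f.
\end{multline}
\end{lem}
\begin{proof}
The function
\[
\Phi(x,t,z):=H(z-U(x,t))-\sum_{i=1}^N\gamma_i\big(z_i-U_i(x,t)-1\big)
\]
is the sum of $\Phi_0:=\gamma_0(z_0-U_0)^2$ and $\Phi_l:=\gamma_lY_l(z-U)^2\vartheta(z_l-U_l)$, $1\le l\le N$.
For $l\ge1$, $\Phi_l$ vanishes unless $z_{\le l}\in[\delta,R+4]\times[0,R+4]^l$. Hence $\Phi$ is admissible by \eqref{H2}.
The statement on $\partial_iH(e)$ follows from part (i) of Definition~\ref{def:sol}, and we have
\[
\Phi_t=-\sum_{i=0}^N\partial_iH(e)\,\partial_tU_i+\sum_{i=1}^N\gamma_i\partial_tU_i.
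\]
Part (iii) of the definition gives $\io e_i(\cdot,\tau)-\io e_i^\ini\le-\itau\partial_tU_i$ for $i\ge1$.
Multiplying these inequalities by $\gamma_i$ and adding them to \eqref{ren}, we arrive at \eqref{rel}.
\end{proof}

A first consequence is the consistency property announced in Remark~\ref{rem:sol}.

\begin{lem}\label{lm:cons}
Let $r$ be continuous, and let $u$ be a global generalized solution of \eqref{sys} with $u\in C^{2,1}(\Ob\times[0,T];\cO_N)$ and $u(\cdot,0)=u^\ini$. Then $u$ solves \eqref{sys} classically in $\Ob\times(0,T)$.
\end{lem}
\begin{proof}
We choose $\delta$ and $R$ such that the range of $u$ on $\Ob\times[0,T]$ lies in the interior of $\mathcal B$.
For $\varphi\in C_c^\infty(\Ob\times(0,T);\R^{N+1})$ and small $|s|$, we apply \eqref{rel} with $U:=u-s\varphi$ and $\tau$ close to $T$.
The left-hand side vanishes, and $D^2H(0)$ is a diagonal matrix with positive entries $a_i$. Hence
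\[
0\le-s\iT\Big(\sum_ia_i\Big(\varphi_i\partial_tu_i+\nabla\varphi_i\cdot\sum_jA_{ij}(u)\nabla u_j\Big)-a_0\varphi_0f\Big)+O(s^2).
\]
As $s$ may have either sign, the integral is zero. This yields the differential equations and the no-flux conditions, and the latter imply $\partial_\nu u=0$ because $A(u)$ is invertible.
\end{proof}

If instead $U$ is a solution, the right-hand side of \eqref{rel} is controlled by $H(u-U)$.

\begin{proof}[Proof of Theorem~\ref{th:ws}]
We choose $\delta$ and $R$ such that $U$ takes values in $\mathcal B$, and we let $R'$ be an upper bound for $u_0^\ini$ and for $u_0$ in $\Omega_T$.
On the convex set $[-R,R']\times[-R,\infty)^N$, which contains the values of $e$ and $e^\ini$, both $DH$ and $D^2H$ are bounded. Since $H(0)=0$ and $DH(0)=0$, we have
\begin{equation}\label{H4}
|DH(e)|\le C\min\{|e|,1\}\qquad\text{and}\qquad H(e)\le C\beta(|e|)
\end{equation}
on this set. We test the equation for $U_i$ with $\partial_iH(e)$ and insert the result into \eqref{rel}. Since
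$A(u)\nabla u-A(U)\nabla U=A(u)\nabla e+(A(u)-A(U))\nabla U$, this gives
\begin{align*}
\io H(e(\cdot,\tau))-\io H(e^\ini)
\le{}&-\itau\sum_{i,j,k}\partial_{ik}H(e)A_{ij}(u)\nabla e_j\cdot\nabla e_k\\
&-\itau\sum_{i,j,k}\partial_{ik}H(e)\big(A_{ij}(u)-A_{ij}(U)\big)\nabla U_j\cdot\nabla e_k\\
&-\itau\partial_0H(e)\big(\rho(u)u_0-\rho(U)U_0\big).
\end{align*}
As $u_0$ and $U$ are bounded, $|\rho(u)u_0-\rho(U)U_0|\le C|e|$.
By \eqref{H2}, \eqref{H3}, \eqref{H4} and the boundedness of $\nabla U$, the right-hand side is therefore at most
\[
\itau\Big(-|\nabla e|_e^2+C\min\{|e|,1\}|\nabla e|_e+C\min\{|e|,1\}|e|\Big)\le C\itau\beta(|e|).
\]
Using \eqref{H1} and \eqref{H4} once more, we conclude that
\[
\io\beta(|e(\cdot,\tau)|)\le C\io\beta(|e^\ini|)+C\itau\beta(|e|)\qquad\text{for a.e.\ }\tau\in(0,T).
\]
The left-hand side is essentially bounded by part (iii) of Definition~\ref{def:sol}, so that Gronwall's lemma completes the proof.
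\end{proof}

\end{document}
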